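\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[2]{\left\|#1\right\|_{#2}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Lp}{\mathbb L_p}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\om}{\omega_\varphi^r}
\newcommand{\tom}{\widetilde\omega_\varphi^r}
\newcommand{\Om}{\Omega_\varphi^r}
\newcommand{\tOm}{\widetilde\Omega_\varphi^r}

\title{A short proof of the direct and inverse theorems for doubling weights
with finitely many zeros and singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

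\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kopotun's direct and inverse theorems for algebraic
polynomial approximation in $\Lp$, $0<p<\infty$, with doubling weights having
finitely many zeros and singularities. A single argument covers all $p$. It
uses no weighted results from the literature and relies only on the classical
inequalities of Markov, Bernstein and Whitney. The direct theorem is obtained
for all $n\ge r$, where $r$ is the order of the modulus, and the inverse
theorem for $p<1$ no longer requires a small parameter. The equivalence of the
moduli and realization functionals is also recovered.
\end{abstract}

\section{Introduction}

Our purpose is to simplify the proof of the matching direct and inverse
theorems of K.~A.~Kopotun \cite{K}. We begin with some notation. For a
nonnegative $w\in\mathbb L_1[-1,1]$, put $w(I):=\int_{I\cap[-1,1]}w$. Such a
function, with $w([-1,1])>0$, is a \emph{doubling weight} if $w(2I)\le Lw(I)$
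for some $L$ and all intervals $I\subset[-1,1]$, where $2I$ is concentric with
$I$ and twice as long. Let $\Pi_n$ be the space of polynomials of degree $<n$.
For $0<p<\infty$, set
\[
\norm{f}{\Lp(I),w}:=\Big(\int_I|f|^pw\Big)^{1/p},\qquad
E_n(f)_{\Lp(I),w}:=\inf_{q\in\Pi_n}\norm{f-q}{\Lp(I),w}.
\]
When $I=[-1,1]$ we write $\norm{f}{p,w}$ and $E_n(f)_{p,w}$, and $f\in\Lp^w$
means that $f$ is measurable and $\norm{f}{p,w}<\infty$. Throughout,
$\lambda:=\min\{1,p\}$.

Polynomial inequalities with doubling weights were developed by Mastroianni and
Totik \cite{MT00} and extended to $p<1$ by Erd\'elyi \cite{E}. Matching direct
and inverse theorems for weights with interior zeros were proved in \cite{MT01}
(generalized Jacobi weights, uniform norm) and in \cite{DMR} (special weights,
$p\ge1$). Building on \cite{K0}, Kopotun \cite{K} treated all $0<p<\infty$ and
a class $\W(\Z)$ of doubling weights that contains the generalized Jacobi and
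generalized Ditzian-Totik weights. He showed that
\[
E_n(f)_{p,w}\le c\,\tom(f,A,\vartheta/n)_{p,w},\qquad
\om(f,A,\vartheta/n)_{p,w}^\lambda\le
cn^{-r\lambda}\sum_{k=1}^nk^{r\lambda-1}E_k(f)_{p,w}^\lambda,
\]
and he also bounded the derivatives of the approximating polynomials
\cite[Theorems 5.2, 9.1 and 10.1]{K}. There, $n$ is sufficiently large in the
first inequality, and $\vartheta$ is sufficiently small in the second one if
$p<1$. We prove these theorems without either restriction, for $n\ge r$ and
$n\ge1$ respectively (Theorems~\ref{direct} and~\ref{inverse}). Later work
deals with the uniform norm \cite{K2} and with Jacobi weights \cite{KLS}. We
know of no other proof for the class $\W(\Z)$.

The proof in \cite{K} passes between $w$ and its local averages $w_n$, moves
the Chebyshev knots near $\Z$, and uses Remez inequalities. For $p<1$, it also
needs Markov-Bernstein constants with explicit dependence on the order of the
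derivative, in order to sum Taylor expansions. We use none of this. Our proof
rests on two observations.

First, the construction of the polynomial can ignore $\Z$. For any doubling
weight, local best approximants can be glued by a polynomial partition of unity
$(\ell_i)$. If the partition is fine enough, each local error is automatically
controlled by one of the terms of the modulus. Second, the same $\ell_i$ give a
localized Markov-Bernstein inequality in a few lines: one looks at the point
where $|P\ell_i|$ is largest. This inequality bounds local \emph{maxima} of
derivatives, so the range of $p$ plays no role. It yields both the derivative
estimates in the direct theorem and the inverse theorem.

Several of the ingredients have a history. The route from Whitney's inequality
to Jackson's for $p<1$ is that of DeVore, Leviatan and Yu \cite{DLY}, and it is
also followed in \cite{K0,K}. Gluing by polynomial partitions of unity is used,
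without weights, by Dai and Prymak \cite{DP}, who build on ideas of Dzyadyk and
Konovalov; they also derive inverse theorems for $p\ge1$ from a maximal form of
Bernstein's inequality. The global estimate \eqref{MZ} below is essentially
known \cite{MT00,E}, and maximal functions of polynomials were used with
doubling weights by Dai \cite{D}. Lemmas~\ref{flat} and~\ref{bounded}, and the
change of variable in Lemma~\ref{compare}, are taken from \cite{K}. All of
these are proved here in the form in which we need them.

Sections~\ref{s2} and~\ref{s3} describe the weights and the moduli.
Section~\ref{s4} deals with local approximation, and Section~\ref{s5} with the
partition of unity and the Markov-Bernstein estimate. The direct and inverse
theorems are proved in Sections~\ref{s6} and~\ref{s7}. Realization functionals
and arbitrary doubling weights are discussed in Section~\ref{s8}.

\section{Doubling weights and the class $\W(\Z)$}\label{s2}

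From now on, $r\in\N$, $0<p<\infty$, $w$ is a doubling weight, and
$\Z=(z_j)_{j=1}^M$ with $-1\le z_1<\dots<z_M\le1$. Positive constants $c$, and
those implicit in $\sim$, may depend on $r$, $p$, $w$, $\Z$, and on whichever
of the parameters $A$, $B$, $\vartheta$, $\vartheta_1$, $\vartheta_2$, $\nu$,
$\kappa$ occur in the statement. They depend on nothing else.

Let $\varphi(x):=\sqrt{1-x^2}$, $\rho(h,x):=h\varphi(x)+h^2$ and
$\rho_n(x):=\rho(1/n,x)$. For $a,B,h>0$ and $x,y\in[-1,1]$, we have
\begin{gather}
\rho(ah,x)\le\max\{a,a^2\}\,\rho(h,x),\label{scale}\\
|x-y|\le B\rho(h,x)\quad\Longrightarrow\quad\rho(h,y)\sim\rho(h,x),\label{slow}
\end{gather}
with constants depending only on $B$. To check \eqref{slow}, note that
\[
h\varphi(v)-h\varphi(u)\le h\sqrt{2|u-v|}\le Bh^2+|u-v|/(2B),
\]
so that $\rho(h,v)\le(1+B)\rho(h,u)+|u-v|/(2B)$, and take $(u,v)=(x,y)$ and
$(u,v)=(y,x)$. Denote
\begin{align*}
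\Z^j_{A,h}&:=\{x\in[-1,1]:|x-z_j|\le A\rho(h,z_j)\},\\
\I_{A,h}&:=\{x\in[-1,1]:|x-z_j|\ge A\rho(h,z_j)\text{ for all }j\}.
\end{align*}

\begin{definition}[\cite{K}]\label{class}
A doubling weight $w$ is in $\W(\Z)$ if there is $c_*>0$ such that
$c_*w(y)\le w(x)\le c_*^{-1}w(y)$ whenever $\varepsilon>0$,
$|x-y|\le\rho(\varepsilon,x)$, and the segment joining $x$ and $y$ lies in
$\I_{1,\varepsilon}$.
\end{definition}

\begin{lemma}\label{flat}
Let $w\in\W(\Z)$ and $A,B,h>0$. If $J\subset\I_{A,h}$ is an interval and
$|J|\le B\rho(h,x)$ for some $x\in J$, then $w(u)\sim w(v)$ for all $u,v\in J$.
\end{lemma}

\begin{proof}
Put $\varepsilon:=\min\{A,1\}h$. By \eqref{scale} and \eqref{slow},
$J\subset\I_{1,\varepsilon}$ and $|J|\le c\rho(\varepsilon,y)$ for all
$y\in J$. So we can go from $u$ to $v$ in a bounded number of equal steps, to
each of which Definition~\ref{class} applies.
\end{proof}

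The next lemma collects the standard consequences of doubling that we need.

\begin{lemma}\label{doub}
Let $I\subset J\subset[-1,1]$ be intervals, and let $s:=\log_{3/2}L$.
\begin{enumerate}
\item[\rm(a)] $w(J)\le L(|J|/|I|)^sw(I)$. In particular, $w(I)>0$.
\item[\rm(b)] If $g$ is a polynomial and
$|I|\norm{g'}{C(I)}\le B\norm{g}{C(I)}$ with $B\ge1$, then
$w(I)\norm{g}{C(I)}^p\le c\int_I|g|^pw$.
\item[\rm(c)] If $q\in\Pi_r$, then
$\int_J|q|^pw\le c(|J|/|I|)^{s+rp}\int_I|q|^pw$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replacing $I$ by $2I\cap J$ multiplies $w(I)$ by at most $L$. It either
produces $J$ or multiplies $|I|$ by at least $3/2$. Now iterate.

(b) We have $|g|\ge\norm{g}{C(I)}/2$ on a subinterval of $I$ of length
$|I|/(2B)$ that contains a maximum point of $|g|$. Apply (a) to this
subinterval.

(c) Markov's inequality gives $|I|\norm{q'}{C(I)}\le2r^2\norm{q}{C(I)}$.
Iterating it and using Taylor's formula, we get
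$\norm{q}{C(J)}\le c(|J|/|I|)^r\norm{q}{C(I)}$. Combine this with (a) and (b).
\end{proof}

The Chebyshev partition of order $m\in\N$ consists of the intervals
\[
I_i:=[\cos(i\pi/m),\cos((i-1)\pi/m)],\qquad1\le i\le m.
\]
Since $|I_i|=2\sin\frac{(2i-1)\pi}{2m}\sin\frac{\pi}{2m}$, we have, with
absolute constants,
\begin{equation}\label{cheb}
|I_i|\sim\min\{i,m+1-i\}\,m^{-2}\sim\rho_m(x),\qquad x\in I_i.
\end{equation}
Write $\br{k}:=1+|k|$. By \eqref{cheb}, $|I_j|\le c\br{j-k}|I_k|$, so the
convex hull of $I_i\cup I_k$ has length at most $c\br{i-k}^2|I_k|$. Hence
Lemma~\ref{doub}(c) gives, with $\sigma:=2(s+rp)$,
\begin{equation}\label{transfer}
\int_{I_i}|q|^pw\le c\br{i-k}^\sigma\int_{I_k}|q|^pw,\qquad
q\in\Pi_r,\quad1\le i,k\le m.
\end{equation}
We fix two more exponents for the rest of the paper:
\[
\beta:=\sigma+p+3,\qquad\mu:=\lceil2+(\sigma+\beta)/p\rceil.
\]

\section{Moduli of smoothness}\label{s3}

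Let
$\Delta_h^r(f,x,S):=\sum_{i=0}^r\binom ri(-1)^{r-i}f(x-rh/2+ih)$ if
$[x-rh/2,x+rh/2]\subset S$, and let $\Delta_h^r(f,x,S):=0$ otherwise. The main
part modulus of \cite{K} and its averaged version are
\begin{align*}
\Om(f,A,t)_{p,w}&:=\sup_{0<h\le t}
\big\|\Delta^r_{h\varphi(\cdot)}(f,\cdot,\I_{A,h})\big\|_{p,w},\\
\tOm(f,A,t)_{p,w}&:=\Big(\frac1t\int_0^t
\big\|\Delta^r_{h\varphi(\cdot)}(f,\cdot,\I_{A,h})\big\|_{p,w}^p\,dh\Big)^{1/p}.
\end{align*}
The complete modulus is
\[
\om(f,A,t)_{p,w}:=\Om(f,A,t)_{p,w}+\sum_{j=1}^ME_r(f)_{\Lp(\Z^j_{2A,t}),w},
\]
and $\tom$ is defined in the same way with $\tOm$ in place of $\Om$. Clearly,
$\tom\le\om$. The $\lambda$th power of each of the $M+1$ terms of $\om$ is
subadditive in $f$. Therefore, for any finite sum,
\begin{equation}\label{subadd}
\om\Big(\sum_ig_i,A,t\Big)_{p,w}^\lambda\le(M+1)\sum_i\om(g_i,A,t)_{p,w}^\lambda.
\end{equation}

\section{Errors of local approximation}\label{s4}

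Given $f\in\Lp^w$ and the Chebyshev partition of order $m$, let
$J_i:=I_i\cup I_{i+1}$, $1\le i\le m$, where $I_{m+1}:=\emptyset$. Choose
$q_i\in\Pi_r$ of best weighted approximation to $f$ on $J_i$, and put
\[
e_i:=\norm{f-q_i}{\Lp(J_i),w}=E_r(f)_{\Lp(J_i),w},\qquad
\E_m(f):=\Big(\sum_{i=1}^me_i^p\Big)^{1/p}.
\]
Almost every point lies in at most two of the $J_i$.

We use the unweighted Whitney inequality in its averaged form
\cite[Theorem 7.1 and Lemma 7.2]{PP} (for $p<1$, Whitney's inequality is due to
Storozhenko \cite{S}): if $J$ is an interval and $f\in\Lp(J)$, $0<p<\infty$,
then
\begin{equation}\label{whitney}
\inf_{q\in\Pi_r}\int_J|f-q|^p\le
\frac{c(r,p)}{|J|}\int_0^{|J|}\!\!\int_J|\Delta_u^r(f,x,J)|^p\,dx\,du.
\end{equation}

\begin{lemma}\label{compare}
Let $w\in\W(\Z)$ and $A>0$. There is $K\ge1$, depending only on $A$, such that,
for $f\in\Lp^w$ and $mt\ge K$,
\[
\E_m(f)^p\le c\,mt\;\tom(f,A,t)_{p,w}^p.
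\]
\end{lemma}

\begin{proof}
By \eqref{cheb} and \eqref{scale}, there is an absolute $c_1\ge1$ such that
\begin{equation}\label{small}
|J_i|\le c_1\rho_m(x)\le c_1K^{-1}\rho(t,x),\qquad x\in J_i.
\end{equation}
Suppose that $J_i$ meets $\Z^j_{A,t}$ at a point $x$. Then
$\rho(t,x)\le c(A)\rho(t,z_j)$ by \eqref{slow}. We fix $K\ge2c_1$ so large that
\eqref{small} yields $|J_i|\le A\rho(t,z_j)$, and thus
$J_i\subset\Z^j_{2A,t}$. Using one polynomial on all such $J_i$, we see that
the corresponding $e_i^p$ add up to at most $2E_r(f)_{\Lp(\Z^j_{2A,t}),w}^p$.

Every remaining $J=J_i$ lies in $\I_{A,t}$, and so $w\sim w(J)/|J|$ on $J$ by
\eqref{small} and Lemma~\ref{flat}. We apply \eqref{whitney}, substitute
$u=h\varphi(x)$ for fixed $x\in(-1,1)$, and use $\varphi(x)/|J|\le cm$ to get
\[
e_i^p\le cm\int_Jw(x)\int_0^\infty|\Delta^r_{h\varphi(x)}(f,x,J)|^p\,dh\,dx.
\]
The difference vanishes unless $h\varphi(x)\le|J|\le c_1\rho_m(x)$ and
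$h\varphi(x)/2\le1-|x|\le\varphi(x)^2$. The first condition gives $h\le2c_1/m$
if $\varphi(x)\ge1/m$, and the second gives $h\le2/m$ otherwise. So only
$h\le t$ contribute, and for these $J\subset\I_{A,h}$. Hence the remaining
$e_i^p$ add up to at most $c\,mt\,\tOm(f,A,t)_{p,w}^p$.
\end{proof}

The next lemma controls the error of $q_i$ away from $J_i$. It holds for every
doubling weight.

\begin{lemma}\label{chain}
For $f\in\Lp^w$ and $m\in\N$,
\[
\sum_{i,k=1}^m\br{i-k}^{-\beta}\int_{I_k}|f-q_i|^pw\le c\,\E_m(f)^p.
\]
\end{lemma}

\begin{proof}
Since $I_{j+1}\subset J_j\cap J_{j+1}$, we have
$\int_{I_{j+1}}|q_j-q_{j+1}|^pw\le2^p(e_j^p+e_{j+1}^p)$. Let $\Lambda(i,k)$ be
the set of integers between $i$ and $k$, inclusive. The function $f-q_i$ is a
sum of $\br{i-k}$ terms, namely $f-q_k$ and the differences
$\pm(q_j-q_{j+1})$ with $j,j+1\in\Lambda(i,k)$. Applying \eqref{transfer} to
each difference, we obtain
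\[
\int_{I_k}|f-q_i|^pw\le c\br{i-k}^{p+\sigma}\sum_{j\in\Lambda(i,k)}e_j^p.
\]
For fixed $j$ and $d\ge0$, at most $2(d+1)$ pairs $(i,k)$ satisfy $|i-k|=d$ and
$j\in\Lambda(i,k)$. As $\beta=p+\sigma+3$, the double sum is at most
$c\sum_je_j^p\sum_{d\ge0}(d+1)^{-2}$.
\end{proof}

\section{Partition of unity and a Markov-Bernstein type estimate}\label{s5}

\begin{lemma}\label{unity}
Let $n\le m\le\kappa n$, and let $(I_i)$ be the Chebyshev partition of order
$m$. There are $\ell_1,\dots,\ell_m\in\Pi_n$, nonnegative on $[-1,1]$, such
that
\[
\sum_{i=1}^m\ell_i\equiv1,\qquad\ell_i\ge c\ \text{ on }I_i,\qquad
\ell_i\le c\br{i-k}^{-\mu}\ \text{ on }I_k.
\]
\end{lemma}

\begin{proof}
Let $l:=\lceil n/\mu\rceil$, so that $l\le m\le\kappa\mu l$. The Jackson kernel
\[
F(u):=\Big(\frac{\sin(lu/2)}{l\sin(u/2)}\Big)^{2\mu}
\]
is an even trigonometric polynomial of degree $\mu(l-1)<n$. It satisfies
$F(u)\ge c$ for $|u|\le\pi/m$, and $F(u)\le c(1+m|u|)^{-2\mu}$ for
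$|u|\le\pi$. In particular, $\gamma:=\int_{-\pi}^\pi F\sim1/m$. Define
\[
\ell_i(\cos\theta):=\frac1\gamma\int_{(i-1)\pi/m}^{i\pi/m}
\big(F(\theta-u)+F(\theta+u)\big)\,du.
\]
The right-hand side is an even trigonometric polynomial in $\theta$, so
$\ell_i\in\Pi_n$, and these polynomials add up to $1$. The two estimates follow
from those for $F$, because for $\theta,u\in[0,\pi]$ the distance from
$\theta+u$ to $2\pi\mathbb Z$ is at least $|\theta-u|$.
\end{proof}

Recall the classical unweighted inequality
\begin{equation}\label{MB}
\rho_m(x)^\alpha|Q^{(\alpha)}(x)|\le c(\alpha)\norm{Q}{C[-1,1]},\qquad
Q\in\Pi_{2m},\quad x\in[-1,1],\quad\alpha\in\N.
\end{equation}
If $\varphi(x)\le1/m$, it follows by iterating Markov's inequality. Otherwise,
it follows from Bernstein's inequality applied successively on $[-a_j,a_j]$,
where $a_j:=1-j(1-|x|)/\alpha$, $0\le j<\alpha$ (see \cite[Chapter 4]{DL} for
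both inequalities).

\begin{lemma}\label{local}
For every doubling weight $w$, integer $\nu\ge0$, $P\in\Pi_m$ and $1\le i\le m$,
\[
w(I_i)\,|I_i|^{\nu p}\,\|P^{(\nu)}\|_{C(I_i)}^p\le
c\sum_{k=1}^m\br{i-k}^{-\beta}\int_{I_k}|P|^pw.
\]
\end{lemma}

\begin{proof}
Take $\ell_i$ from Lemma~\ref{unity} with $n=m$, and put $Q:=P\ell_i$ and
$H:=\norm{Q}{C[-1,1]}$. By \eqref{MB} and \eqref{cheb}, for $\alpha\le\nu$ we
have $|Q^{(\alpha)}|\le cH|I_i|^{-\alpha}$ and
$|\ell_i^{(\alpha)}|\le c|I_i|^{-\alpha}$ on $I_i$. Since $\ell_i\ge c$ there,
differentiating the quotient $P=Q/\ell_i$ gives
\[
|I_i|^\nu\,\|P^{(\nu)}\|_{C(I_i)}\le cH.
\]
Now choose $k$ with $\norm{Q}{C(I_k)}=H$. By \eqref{MB}, Lemma~\ref{doub}(b)
applies to $Q$ on $I_k$. Together with \eqref{transfer} for $q\equiv1$, it
yields
\[
w(I_i)H^p\le c\br{i-k}^\sigma w(I_k)H^p
\le c\br{i-k}^\sigma\int_{I_k}|Q|^pw
\le c\br{i-k}^{\sigma-\mu p}\int_{I_k}|P|^pw.
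\]
It remains to note that $\sigma-\mu p\le-\beta$.
\end{proof}

Summing over $i$, we get
\begin{equation}\label{MZ}
D_{m,\nu}(P):=\Big(\sum_{i=1}^mw(I_i)\,|I_i|^{\nu p}\,
\|P^{(\nu)}\|_{C(I_i)}^p\Big)^{1/p}\le c\norm{P}{p,w},\qquad P\in\Pi_m.
\end{equation}

\section{The direct theorem}\label{s6}

\begin{theorem}\label{direct}
Let $w\in\W(\Z)$, $r\in\N$, $0<p<\infty$, $A,\vartheta>0$ and $f\in\Lp^w$. For
every $n\ge r$ there is $P_n\in\Pi_n$ such that
\[
\norm{f-P_n}{p,w}\le c\,\tom(f,A,\vartheta/n)_{p,w}
\le c\,\om(f,A,\vartheta/n)_{p,w}
\]
and, for every $\nu\ge r$,
\[
\|\rho_n^\nu P_n^{(\nu)}\|_{p,w}\le c\,\tom(f,A,\vartheta/n)_{p,w}.
\]
The constants depend only on $r$, $p$, $A$, $\vartheta$, the weight and, in the
last estimate, $\nu$.
\end{theorem}

\begin{proof}
Let $m:=\lceil K/\vartheta\rceil n$, with $K$ from Lemma~\ref{compare}. That
lemma gives $\E_m(f)\le c\,\tom(f,A,\vartheta/n)_{p,w}$, so it suffices to
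bound both norms by $c\,\E_m(f)$.

Since $n/r\le n-r+1\le m$, Lemma~\ref{unity} with
$\kappa=r\lceil K/\vartheta\rceil$ provides $\ell_1,\dots,\ell_m\in\Pi_{n-r+1}$.
Set
\[
P_n:=\sum_{i=1}^m\ell_iq_i\in\Pi_n.
\]
On $I_k$, using $\sum_i\br{i-k}^{-2}\le c$, we have
\[
|f-P_n|\le\sum_i\ell_i\,|f-q_i|\le c\max_i\,\br{i-k}^{2-\mu}|f-q_i|.
\]
As $(\mu-2)p\ge\beta$, this implies
$|f-P_n|^p\le c\sum_i\br{i-k}^{-\beta}|f-q_i|^p$ on $I_k$. Integrating, summing
over $k$ and using Lemma~\ref{chain}, we get
$\norm{f-P_n}{p,w}\le c\,\E_m(f)$.

If $\nu\ge r$, then $P_n^{(\nu)}=(P_n-q_i)^{(\nu)}$ for each $i$. Also,
$\rho_n\le c\rho_m\le c|I_i|$ on $I_i$. Applying Lemma~\ref{local} to
$P_n-q_i$, and then Lemma~\ref{chain} once more, we obtain
\begin{align*}
\|\rho_n^\nu P_n^{(\nu)}\|_{p,w}^p&\le cD_{m,\nu}(P_n)^p
\le c\sum_{i,k}\br{i-k}^{-\beta}\int_{I_k}|P_n-q_i|^pw\\
&\le c\norm{P_n-f}{p,w}^p+c\,\E_m(f)^p\le c\,\E_m(f)^p.\qedhere
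\end{align*}
\end{proof}

\section{The inverse theorem for $0<p<\infty$}\label{s7}

We need one estimate of the modulus for arbitrary functions and one for
polynomials.

\begin{lemma}\label{bounded}
If $w\in\W(\Z)$, $f\in\Lp^w$ and $A,t>0$, then
$\om(f,A,t)_{p,w}\le c\norm{f}{p,w}$.
\end{lemma}

\begin{proof}
Each term $E_r(f)_{\Lp(\Z^j_{2A,t}),w}$ is at most $\norm{f}{p,w}$. Fix $h>0$,
and let $S$ be the set of $x\in(-1,1)$ for which
$[x-rh\varphi(x)/2,x+rh\varphi(x)/2]\subset\I_{A,h}$. For $|a|\le rh/2$, put
$y(x):=x+a\varphi(x)$. By Lemma~\ref{flat}, $w(x)\le cw(y(x))$ on $S$. The set
$S$ lies in the interval $\{x\in(-1,1):rh\varphi(x)/2\le1-|x|\}$, on which
\[
|y'(x)-1|=\frac{|ax|}{\varphi(x)}\le\frac{|x|}{1+|x|}\le\frac12.
\]
Hence $\int_S|f(y(x))|^pw(x)\,dx\le c\norm{f}{p,w}^p$. Apply this to each of
the $r+1$ terms of the difference.
\end{proof}

\begin{lemma}\label{poly}
If $A,\vartheta>0$, $P\in\Pi_m$ and $0<t\le\vartheta/m$, then
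\[
\om(P,A,t)_{p,w}\le c(mt)^rD_{m,r}(P)\le c(mt)^r\norm{P}{p,w}.
\]
\end{lemma}

\begin{proof}
By \eqref{scale}, $\rho(t,x)\le c\,mt\,\rho_m(x)$. By \eqref{slow},
$|x-z_j|\le c\rho(t,x)$ for $x\in\Z^j_{2A,t}$. So, for some
$c_2=c_2(r,A,\vartheta)$,
\[
rt\varphi(x)\le c_2mt\,\rho_m(x)\ \text{ on }[-1,1],\qquad
|x-z_j|\le c_2mt\,\rho_m(x)\ \text{ on }\Z^j_{2A,t}.
\]
With $B:=c_2\vartheta$, define
\[
P^*(x):=\rho_m(x)^r\max\{|P^{(r)}(y)|:y\in[-1,1],\ |y-x|\le B\rho_m(x)\}.
\]
Let $T_j\in\Pi_r$ be the Taylor polynomial of $P$ at $z_j$. The mean value
theorem for differences and Taylor's formula give
\begin{align*}
|\Delta^r_{h\varphi(x)}(P,x,\I_{A,h})|&\le c(mt)^rP^*(x),
&&x\in[-1,1],\ 0<h\le t,\\
|P(x)-T_j(x)|&\le c(mt)^rP^*(x),&&x\in\Z^j_{2A,t}.
\end{align*}
Thus $\om(P,A,t)_{p,w}\le c(mt)^r\norm{P^*}{p,w}$.

If the maximum in $P^*(x)$ is attained at $y\in I_i$, then
$\rho_m(x)\sim|I_i|$ by \eqref{slow} and \eqref{cheb}. In that case $x$ belongs
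to $\widetilde I_i:=\{u\in[-1,1]:\operatorname{dist}(u,I_i)\le c|I_i|\}$.
Therefore,
\[
P^*(x)^p\le c\sum_{i=1}^m\chi_{\widetilde I_i}(x)\,|I_i|^{rp}\,
\|P^{(r)}\|_{C(I_i)}^p.
\]
Since $w(\widetilde I_i)\le cw(I_i)$ by Lemma~\ref{doub}(a), integration gives
$\norm{P^*}{p,w}\le cD_{m,r}(P)$. The second inequality of the lemma is
\eqref{MZ}.
\end{proof}

\begin{theorem}\label{inverse}
Let $w\in\W(\Z)$, $r\in\N$, $0<p<\infty$, $\lambda=\min\{1,p\}$,
$A,\vartheta>0$ and $f\in\Lp^w$. Then, for all $n\in\N$,
\[
\om(f,A,\vartheta/n)_{p,w}^\lambda\le
cn^{-r\lambda}\sum_{k=1}^nk^{r\lambda-1}E_k(f)_{p,w}^\lambda,
\]
where $c$ depends only on $r$, $p$, $A$, $\vartheta$ and the weight.
\end{theorem}

\begin{proof}
We use Bernstein's dyadic decomposition. Write $E_k:=E_k(f)_{p,w}$, let
$2^N\le n<2^{N+1}$, and choose $Q_i\in\Pi_{2^i}$ with
$\norm{f-Q_i}{p,w}=E_{2^i}$. Then
\[
f=Q_0+\sum_{i=1}^N(Q_i-Q_{i-1})+(f-Q_N),\qquad
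\norm{Q_i-Q_{i-1}}{p,w}\le cE_{2^{i-1}}.
\]
The modulus of the constant $Q_0$ is zero. Apply \eqref{subadd}, then
Lemma~\ref{poly} with $m=2^i$ to $Q_i-Q_{i-1}$, and Lemma~\ref{bounded} to
$f-Q_N$. This gives
\[
\om(f,A,\vartheta/n)_{p,w}^\lambda\le
cn^{-r\lambda}\sum_{i=0}^N2^{ir\lambda}E_{2^i}^\lambda.
\]
Finally,
$2^{ir\lambda}E_{2^i}^\lambda\le
c\sum_{2^{i-1}<k\le2^i}k^{r\lambda-1}E_k^\lambda$, because $E_k$ is
nonincreasing.
\end{proof}

\section{Realization functionals and general doubling weights}\label{s8}

Theorems~\ref{direct} and~\ref{inverse} are now proved. We close with two
by-products. The first concerns the realization functional
\[
R_{r,\varphi}(f,t,\Pi_n)_{p,w}:=\inf_{P\in\Pi_n}
\big(\norm{f-P}{p,w}+t^r\|\varphi^rP^{(r)}\|_{p,w}\big)
\]
and contains \cite[Corollaries 11.1 and 11.2]{K}.

\begin{corollary}
Let $w\in\W(\Z)$, $f\in\Lp^w$, $A>0$ and $0<\vartheta_1\le\vartheta_2$. If
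$n\ge r$ and $\vartheta_1\le nt\le\vartheta_2$, then
\[
R_{r,\varphi}(f,t,\Pi_n)_{p,w}\sim\tom(f,A,t)_{p,w}\sim\om(f,A,t)_{p,w}.
\]
\end{corollary}

\begin{proof}
Since $t\varphi\le\vartheta_2\rho_n$, Theorem~\ref{direct} and the definition
of $\tom$ give
\[
R_{r,\varphi}(f,t,\Pi_n)_{p,w}\le c\,\tom(f,A,\vartheta_1/n)_{p,w}
\le c\,\tom(f,A,t)_{p,w}\le c\,\om(f,A,t)_{p,w}.
\]
Conversely, for $P\in\Pi_n$, Lemmas~\ref{bounded} and~\ref{poly} imply that
$\om(f,A,t)_{p,w}\le c\norm{f-P}{p,w}+cD_{n,r}(P)$. It remains to show that
$D_{n,r}(P)\le cn^{-r}\|\varphi^rP^{(r)}\|_{p,w}$.

Let $v:=\varphi^{rp}w$. If $x$ is in the middle half of an interval
$I\subset[-1,1]$, then $\varphi(x)^2\ge|I|/4$. Hence
$\varphi(y)^2\le\varphi(x)^2+2|x-y|\le11\varphi(x)^2$ for
$y\in2I\cap[-1,1]$, and Lemma~\ref{doub}(a) shows that $v$ is a doubling
weight. Now let $(I_i)$ be the partition of order $n$. On the middle half of
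$I_i$ we have $\varphi\ge c/n$, and so $|I_i|\le c\varphi/n$ by \eqref{cheb}.
Thus $|I_i|^{rp}w(I_i)\le cn^{-rp}v(I_i)$, again by Lemma~\ref{doub}(a). The
required estimate is now \eqref{MZ} for the weight $v$ and the polynomial
$P^{(r)}$, with $\nu=0$.
\end{proof}

\begin{remark}
The condition $w\in\W(\Z)$ was used only in Lemmas~\ref{compare}
and~\ref{bounded}. If smoothness is measured by $\E_n$ rather than by
differences, then matching estimates hold for \emph{every} doubling weight and
all $n\ge r$:
\[
E_n(f)_{p,w}\le c\,\E_n(f),\qquad
\E_n(f)^\lambda\le cn^{-r\lambda}\sum_{k=1}^nk^{r\lambda-1}E_k(f)_{p,w}^\lambda.
\]
The first follows from the proof of Theorem~\ref{direct} with $m=n$. For the
second, note that $\E_n^\lambda$ is subadditive and
$\E_n(f)^p\le2\norm{f}{p,w}^p$. Let $P\in\Pi_m$ with $m\le n$, and let $J_i$
come from the partition of order $n$. Then $|J_i|\le c(m/n)\rho_m(x)$ for
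$x\in J_i$. So $P$ differs on $J_i$ from its Taylor polynomial at a point of
$J_i$ by at most $c(m/n)^rP^*$, where $P^*$ is as in the proof of
Lemma~\ref{poly} with an absolute $B$. Hence
$\E_n(P)\le c(m/n)^r\norm{P}{p,w}$, and the proof of Theorem~\ref{inverse}
applies unchanged.
\end{remark}

\end{document}
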